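# The limits of approximate recovery: the Petz map, quantum Markov chains, and functoriality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petz's recovery map reverses a channel exactly when no relative entropy is lost. We show that it has no dimension-free stability: some states have arbitrarily small conditional mutual information and arbitrarily small Petz fidelity. This refutes conjectures of Kim and Zhang, and every dimension-free weakening of them. We compute the exact worst-case error of every mixture of rotated Petz maps. We also show that the worst-case Petz infidelity is of order min{1, ε log(d/ε)}, where ε is the conditional mutual information and d is the dimension of the erased system.

The same construction answers two further questions. The distance to the quantum Markov chains is not bounded by any fixed power of the conditional mutual information, whatever dimension-dependent prefactor is allowed. And the functorial recovery maps sought by Li and Winter do not exist for the fidelity or the measured relative entropy.

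## 1. Background and results

All spaces are finite dimensional, logarithms are natural, and powers are taken on supports. The fidelity is $F(\rho,\tau)=\|\rho^{1/2}\tau^{1/2}\|_1^2$. A *triple* consists of states $\rho,\sigma$ with $\operatorname{supp}\rho\subseteq\operatorname{supp}\sigma$ and a channel $N$. Put

$$\Delta=D(\rho\|\sigma)-D(N\rho\|N\sigma),\qquad 
\rho^{(t)}=\sigma^{z}N^*\big((N\sigma)^{-z}(N\rho)(N\sigma)^{-\bar z}\big)\sigma^{\bar z},\quad z=\tfrac12+it .$$

Thus $\rho^{(0)}$ is the output of the Petz map, and $\rho^{(t)}$ is the output of the rotated Petz map.

For a tripartite state $\rho$ we take $\sigma=\rho_A\otimes\rho_{BC}$ and $N=\operatorname{tr}_C$. Then $\Delta$ is the conditional mutual information $I=I(A:C|B)_\rho$, and

$$\rho^{(t)}=\xi_t\xi_t^*,\qquad \xi_t=\xi_t(\rho)=\rho_{BC}^{z}\rho_B^{-z}\rho_{AB}^{z}.$$

States with $I=0$ are called Markov chains.

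Following Fawzi and Renner [1] and Wilde [2], Junge, Renner, Sutter, Wilde and Winter [3] proved that every triple satisfies

$$\Delta\ge-\int_{\mathbb R}\beta(t)\log F(\rho,\rho^{(t)})\,dt,\qquad \beta(t)=\frac{\pi}{2\cosh^2\pi t}. \tag{1}$$

We have rescaled their rotation parameter. Three questions remained.

### 1.1 Does the Petz map itself work?

Kim conjectured that $I\ge c\|\rho-\rho^{(0)}\|_1^2$ for a universal $c>0$, and Zhang conjectured the same for $\Delta$. Berta, Seshadreesan and Wilde proposed the stronger lower bound $-\log F(\rho,\rho^{(0)})$. See [4] for these conjectures and their history. Bhattacharya [5] disproved the fidelity bound for general triples. Such a counterexample does not exclude a smaller constant or a weaker modulus.

Carlen and Vershynina [6] proved a bound whose prefactor is polynomial in inverse eigenvalues. Bluhm and Capel [7] proved its analogue for the Belavkin–Staszewski entropy. The best bounds I know for the unrotated map are due to Yang [8]. They are quadratic in the trace distance, with prefactors linear in numbers of distinct eigenvalues or logarithmic in spectral quantities.

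Our first theorem is a converse to (1). For a Borel probability measure $\mu$ on $\mathbb R$, let $\rho^\mu=\int\rho^{(t)}d\mu(t)$ and

$$e_\mu(\varepsilon)=\sup\{1-F(\rho,\rho^\mu):\ I(A:C|B)_\rho\le\varepsilon\},$$

where the supremum runs over all dimensions.

**Theorem 1.**

(a) *For every $\varepsilon>0$ there is a state, classical on $A$ and $C$, with*
$$I(A:C|B)_\rho\le\varepsilon\qquad\text{and}\qquad F(\rho,\rho^{(0)})\le\varepsilon .$$

(b) *For every $\mu$ and every $\varepsilon>0$,*
$$e_\mu(\varepsilon)=\sup\Big\{\int(1-e^{-w})\,d\mu:\ w:\mathbb R\to[0,\infty]\text{ Borel},\ \int\beta w\,dt\le\varepsilon\Big\}. \tag{2}$$
*The supremum over all triples with $\Delta\le\varepsilon$ has the same value.*

(c) *The limit $e_\mu(0+)$ is the mass of the singular part of $\mu$. The bound $e_\mu(\varepsilon)\le K\varepsilon$ holds for all $\varepsilon$ if and only if $\mu\le K\beta\,dt$.*

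So a mixture of rotated Petz maps is uniformly stable exactly when $\mu$ is absolutely continuous. Moreover, $\beta\,dt$ is the only measure for which $I\ge-\log F(\rho,\rho^\mu)$ always holds.

The second theorem gives the correct replacement for Kim's conjecture.

**Theorem 2.** *Let $0<\varepsilon\le\frac12$. If $I(A:C|B)_\rho\le\varepsilon$ and $d=\min(d_A,d_B,d_C)$, then*
$$1-F(\rho,\rho^{(0)})\le\varepsilon\big(3+\log(d/\varepsilon)\big).$$
*Conversely, for every $d\ge2$ there is a state with $d_C=d$, and another with $d_A=d$, such that $I\le\varepsilon$ and*
$$1-F(\rho,\rho^{(0)})\ge\tfrac1{352}\min\{1,\ \varepsilon\log(d/\varepsilon)\}.$$

In particular, $I=o(1/n)$ guarantees Petz recovery of $n$ erased qubits, whatever the size of the rest of the system. The condition $I=O(1/n)$ does not.

### 1.2 Is an approximate Markov chain near an exact one?

No dimension-free bound exists [9, 10]. Salzmann, Bergh and Datta [11] obtained a dimension-dependent bound by compactness and left its form open; see also [12]. One would hope for $\mathrm{poly}(d)\,I^\alpha$ with a fixed $\alpha>0$.

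**Theorem 3.** *For all $d\ge2$ and $0<s\le\frac14$ there is a state $\rho$ on $\mathbb C^2\otimes\mathbb C^d\otimes\mathbb C^2$ such that*
$$I(A:C|B)_\rho\le s^{\,d-1},\qquad \|\rho-\tau\|_1\ge\frac{s}{6000\,d^3}\quad\text{for every Markov chain }\tau .$$
*This holds even if $\tau$ lives on enlarged systems.*

Letting $s\to0$ shows that any bound $K(d)I^\alpha$ on the distance requires $\alpha\le1/(d-1)$.

### 1.3 Can recovery be functorial?

A *recovery rule* assigns a channel $R(N,\sigma)$, from the output of $N$ to its input, to every pair with $\sigma$ and $N\sigma$ faithful. Li and Winter [4] asked for a rule that satisfies a recovery inequality, maps identities to identities, and obeys the **tensor axiom**
$$R(N_1\otimes N_2,\sigma_1\otimes\sigma_2)=R(N_1,\sigma_1)\otimes R(N_2,\sigma_2).$$
They also asked whether it can obey the **composition axiom**
$$R(MN,\sigma)=R(N,\sigma)\,R(M,N\sigma).$$
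As they explain, a relative entropy remainder is impossible, while fidelity and measured relative entropy remainders are possible without these two axioms.

**Theorem 4.**

(a) *No rule obeying the tensor axiom satisfies $\Delta\ge-\log F(\rho,R(N,\sigma)N\rho)$ for all $\rho,\sigma,N$.*

(b) *Suppose a rule obeys the composition axiom and recovers $\rho$ exactly whenever $\Delta=0$. Then for every $\varepsilon>0$ there is a triple with $\Delta\le\varepsilon$ and $F(\rho,R(N,\sigma)N\rho)\le\varepsilon$.*

Part (a) excludes every divergence that dominates $-\log F$, including the measured relative entropy. Part (b) shows that composition excludes every dimension-free stability estimate.

The proof of (b) classifies the rules in question. Surace, Li and Buscemi [13] recently classified the rules that obey both axioms and invert unitaries. We prove the variant we need, which does not assume the tensor axiom.

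## 2. The basic example

We repeatedly use the following consequence of monotonicity of the fidelity: if a measurement outcome is certain in $\rho$ and has probability $p$ in $\tau$, then $F(\rho,\tau)\le p$.

The Fourier transform of $\beta$ is $\hat\beta(\omega)=\frac{\omega/2}{\sinh(\omega/2)}$. Hence, for $x,y>0$,
$$\int_0^\infty\frac{du}{(x+u)(y+u)}=\frac{\log x-\log y}{x-y}=\int\beta(t)\,x^{-1/2-it}y^{-1/2+it}\,dt .$$
Expanding in an eigenbasis of a matrix $Y>0$ gives, for all vectors $a,c$,

$$\int_0^\infty|\langle c,(Y+u)^{-1}a\rangle|^2du=\int\beta(t)\,|\langle c,Y^{-1/2-it}a\rangle|^2dt. \tag{3}$$

Let $Y_n$ be the state proportional to $\operatorname{diag}(1,e^{-1},\dots,e^{-(n-1)})$, and let $v_n=n^{-1/2}(1,\dots,1)$. Then $Y_n\ge e^{-n}$. The function $\hat\beta$ is positive, decreases in $|\omega|$, and has integral $\pi^2$. So for every diagonal unitary $U$,

$$\int\beta(t)\,|\langle v_n,Y_n^{-it}Uv_n\rangle|^2dt\le\frac1{n^2}\sum_{j,k=0}^{n-1}\hat\beta(j-k)\le\frac{1+\pi^2}{n}\le\frac{11}{n}. \tag{4}$$

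For $U=1$ the overlap equals $1$ at $t=0$. Thus it is large at the Petz map and small on average. The next lemma turns such overlaps into recovery errors.

**Lemma 5.** *Let $Y>0$ be a state on $B$. Let $a,c$ be vectors with $\langle a,Y^{-1}a\rangle\le\gamma$ and $\langle c,Y^{-1}c\rangle\le\gamma$, where $\gamma<\frac12$. With $A$ and $C$ bits, define the state*
$$\rho=|10\rangle\langle10|_{AC}\otimes aa^*+|01\rangle\langle01|_{AC}\otimes cc^*+|00\rangle\langle00|_{AC}\otimes(Y-aa^*-cc^*).$$
*The event $A=C=1$ is impossible in $\rho$. In $\rho^{(t)}$ it has probability*
$$q(t)=|\langle c,Y^{-1/2-it}a\rangle|^2 .$$
*Moreover, $I(A:C|B)_\rho\le(1-2\gamma)^{-2}\int\beta q\,dt$.*

*Proof.* The hypotheses give $aa^*,cc^*\le\gamma Y$, so $\rho$ is a state, and $\rho_B=Y$. The block $A=C=1$ of $\rho^{(t)}$ is $(cc^*)^zY^{-z}aa^*Y^{-\bar z}(cc^*)^{\bar z}$, whose trace is $q(t)$.

Put $Y_{xy}=Y-x\,aa^*-y\,cc^*$ and $\phi(x,y)=\operatorname{tr}Y_{xy}\log Y_{xy}$. The entropies of the blocks $aa^*$ and $cc^*$ cancel in $I$, leaving
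$$I=\phi(1,1)-\phi(1,0)-\phi(0,1)+\phi(0,0)=\int_0^1\!\!\int_0^1\!\!\int_0^\infty|\langle c,(Y_{xy}+u)^{-1}a\rangle|^2\,du\,dx\,dy .$$
The second equality uses the resolvent formula for the derivative of the logarithm.

Let $W$ be the matrix with columns $a,c$. Put $G=W^*(Y+u)^{-1}W\ge0$ and $\Lambda=\operatorname{diag}(x,y)$. The Woodbury identity gives $W^*(Y_{xy}+u)^{-1}W=G(1-\Lambda G)^{-1}$. The $(2,1)$ entry of this $2\times2$ matrix is $G_{21}/\det(1-\Lambda G)$, and
$$\det(1-\Lambda G)=1-xG_{11}-yG_{22}+xy\det G\ge1-2\gamma .$$
Now apply (3). ∎

Below we amplify this rare error by taking many copies. This is in the spirit of the reductions in [14] and the convex-split lemma [15].

## 3. Proof of Theorem 1

**Proposition 6.** *Let $h(t)=\sum_kh_ke^{i\omega_kt}$ be a finite sum with real frequencies, and let $\eta>0$. There is a state $\rho$, classical on $A$ and $C$, with*
$$I\le(1+\eta)\int\beta|h|^2dt,$$
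*and an event on $AC$ that is certain in $\rho$ and has probability at most $e^{-|h(t)|^2}$ in $\rho^{(t)}$, for every $t$.*

*Proof.* In Lemma 5 take
$$Y\propto\operatorname{diag}(e^{-\omega_k}),\qquad a=m^{-1/4}(h_k)_k,\qquad c=m^{-1/4}Y^{1/2}(1,\dots,1).$$
Then $q=|h|^2/m$ and $\gamma=O(m^{-1/2})$. Let $\rho$ be the tensor product of $m$ copies of this state. By additivity, $I\le(1-2\gamma)^{-2}\int\beta|h|^2$, which gives the first claim for large $m$.

For each $t$, the recovered state is also a tensor power. The event that no copy has $A=C=1$ therefore has probability $(1-|h(t)|^2/m)^m\le e^{-|h(t)|^2}$ in $\rho^{(t)}$. ∎

*Part (a).* Assume $\varepsilon<1$. Take $h(t)=\sqrt{\log(1/\varepsilon)}\,\langle v_n,Y_n^{-it}v_n\rangle$ with $n$ large, and use (4).

*Part (b).* For any triple with $\Delta\le\varepsilon$, put $w(t)=-\log F(\rho,\rho^{(t)})$. By (1), $\int\beta w\le\varepsilon$. Since $F(\rho,\cdot)$ is concave, $F(\rho,\rho^\mu)\ge\int e^{-w}d\mu$. This proves the upper bound in (2).

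For the lower bound, by truncation and scaling it suffices to treat bounded $w$ with $\int\beta w<\varepsilon$. Finite exponential sums are dense in $L^2(\mu+\beta\,dt)$, by uniqueness of Fourier transforms of finite measures. Choose such sums $h_j\to\sqrt w$. Then $|h_j|^2\to w$ in $L^1(\mu+\beta\,dt)$. For large $j$, Proposition 6 gives states with $I\le\varepsilon$ and
$$F(\rho,\rho^\mu)\le\int e^{-|h_j|^2}d\mu\longrightarrow\int e^{-w}d\mu .$$

*Part (c).* Write $\mu=\mu_s+g\beta\,dt$ with $\mu_s$ singular. Taking $w=\infty$ on a null set carrying $\mu_s$, and $w=0$ elsewhere, gives $e_\mu(\varepsilon)\ge\mu_s(\mathbb R)$. On the other hand, $1-e^{-w}\le\min(1,w)$, so for every $K$,
$$e_\mu(\varepsilon)\le\mu_s(\mathbb R)+K\varepsilon+\int_{g>K}g\beta\,dt .$$
This proves the formula for $e_\mu(0+)$. It also shows that $\mu\le K\beta\,dt$ implies $e_\mu(\varepsilon)\le K\varepsilon$. For the converse, take $w=s\mathbf 1_E$ for a Borel set $E$ and let $s\to0$. ∎

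## 4. Proof of Theorem 2

### The upper bound

We prove that for every $L\ge\pi^2$,

$$1-F(\rho,\rho^{(0)})\le\frac{2L}{\pi^2}\,I+2d\,e^{-L/4}. \tag{5}$$

The choice $L=\pi^2+4\log(d/\varepsilon)$ then gives the stated bound.

Restrict $B$ to the support of $\rho_B$. Both sides of (5) are then continuous at $\rho$, so we may assume $\rho>0$. Define
$$f(z)=\operatorname{tr}\big[\rho^{1-z}\rho_{BC}^z\rho_B^{-z}\rho_{AB}^z\big],\qquad z\in\mathbb C .$$
This function is entire and bounded on vertical strips. It satisfies $f(0)=1$, $f'(0)=-I$, and
$$|f(it)|\le1,\qquad |f(\tfrac12+it)|\le\|\rho^{1/2}\xi_t\|_1=F(\rho,\rho^{(t)})^{1/2}\le1 .$$

**Step 1: an averaged bound.** This step follows [3, 8]. Put $g(t)=1-\operatorname{Re}f(\frac12+it)\ge0$. Apply the Poisson formula for the strip $0\le\operatorname{Re}z\le\frac12$ to $1-\operatorname{Re}f$, and drop the nonnegative contribution of the left boundary. For $0<x<\frac12$ this gives
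$$1-\operatorname{Re}f(x)\ge\int\frac{\sin2\pi x}{\cosh2\pi t+\cos2\pi x}\,g(t)\,dt .$$
Divide by $x$ and let $x\to0$. By Fatou's lemma,

$$I\ge\pi\int\frac{g(t)}{\cosh^2\pi t}\,dt. \tag{6}$$

**Step 2: continuation to $\operatorname{Re}z=1$.** We claim that

$$|f(1+it)|\le\|\rho_{BC}\,\rho_B^{-1-it}\rho_{AB}\|_1\le d. \tag{7}$$

At $t=0$ this operator is the Belavkin–Staszewski recovery of Bluhm and Capel [7]. The first inequality holds because the remaining factors in $f(1+it)$ are unitary.

For the second, use the standard inequality $\rho_{BC}\le d_C\,\rho_B\otimes1_C$. It gives
$$\|\rho_{BC}\rho_B^{-1-it}\rho_{AB}^{1/2}\|_2^2=\operatorname{tr}[\rho_{BC}\rho_B^{-1}\rho_{BC}]\le d_C .$$
Also $\|\rho_{AB}^{1/2}\otimes1_C\|_2^2=d_C$. By Cauchy–Schwarz, the trace norm in (7) is at most $d_C$. Taking the adjoint and exchanging $A$ and $C$ bounds it by $d_A$.

Finally, write $\rho_B=\sum_bp_b|b\rangle\langle b|$. The operator $\rho_{BC}|b\rangle\langle b|\rho_{AB}$ is the tensor product of $\langle b|\rho_{AB}:AB\to A$ and $\rho_{BC}|b\rangle:C\to BC$. Each factor has trace norm at most $\sqrt{p_b}$, again by Cauchy–Schwarz. Summing with the weights $p_b^{-1-it}$ gives the bound $d_B$. This proves (7).

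**Step 3: from the average to $t=0$.** Extend $g$ to the entire function
$$g(t)=1-\tfrac12f(\tfrac12+it)-\tfrac12\overline{f(\tfrac12+i\bar t)} .$$
By (7), $|g|\le1+(1+d)/2\le2d$ on the lines $\operatorname{Im}t=\pm\frac12$.

Put $k(t)=g(t)e^{-Lt^2}$. In the integral below, move the contour to $\mathbb R-i/2$, split the sine into exponentials, and move the $e^{iLt}$ term up to $\mathbb R+i/2$. This picks up the residue at zero:
$$\int_{\mathbb R}k(t)\frac{\sin Lt}{\pi t}\,dt=g(0)+\int_{\mathbb R+i/2}\frac{k(t)e^{iLt}}{2\pi it}\,dt-\int_{\mathbb R-i/2}\frac{k(t)e^{-iLt}}{2\pi it}\,dt .$$

Each integral on the right has modulus at most $2d(\pi L)^{-1/2}e^{-L/4}\le\frac d2e^{-L/4}$. On the left, use $|\sin Lt|\le L|t|$ and $e^{-Lt^2}\le\cosh^{-2}\pi t$. By (6), the left side is at most $LI/\pi^2$. Hence
$$g(0)\le LI/\pi^2+de^{-L/4}.$$
Since $1-F\le2(1-\sqrt F)\le2g(0)$, this proves (5).

### The lower bound

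In Lemma 5 take
$$Y=Y_n,\qquad c=\tfrac12Y_n^{1/2}v_n,\qquad a=\sqrt\alpha\,v_n,\qquad 0<\alpha\le e^{-n}/4 .$$
Then $\gamma=\frac14$ is admissible, $\Pr(A=1)=\alpha$, and $q(0)=\alpha/4$. By (4), $I\le11\alpha/n$.

Take $m=d-1$ copies. Replace $A_1\dots A_m$ by the first index $J$ with $A_J=1$, setting $J=0$ if there is none. This is a channel on $A$ with output dimension $d$. It commutes with the recovery and does not increase $I$, so $I\le11m\alpha/n$.

The event "$J\ne0$ and $C_J=1$" is impossible in the resulting state. If $m\alpha\le1$, its probability after Petz recovery is
$$\sum_{j=1}^m(1-\alpha)^{j-1}\frac\alpha4=\frac{1-(1-\alpha)^m}{4}\ge\frac{m\alpha}8 .$$

Put $\ell=\log(d/\varepsilon)>1$ and choose
$$n=\lfloor(1+\ell)/2\rfloor\ge\ell/4,\qquad m\alpha=\min\{1,n\varepsilon/11\}.$$
This choice is admissible, because $\alpha\le\frac2{11}ne^{-\ell}\le\frac2{11}ne^{1-2n}\le\frac2{11}e^{-n}$. It gives $I\le\varepsilon$ and $1-F\ge\frac18\min\{1,\varepsilon\ell/44\}$. This is the claim for $d_A=d$.

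For a state classical on $A$ and $C$, let $\rho_B^{A=x}$ and $\rho_B^{C=y}$ be the unnormalized blocks of $\rho_{AB}$ and $\rho_{BC}$. The recovered probability of $(x,y)$ is
$$\operatorname{tr}\big[\rho_B^{C=y}\rho_B^{-1/2}\rho_B^{A=x}\rho_B^{-1/2}\big].$$
This expression is symmetric in $A$ and $C$, and so is $I$. Exchanging the two systems gives the example with $d_C=d$. ∎

**Remark.** A single copy of this example has $(1-F)/I\ge n/44$. Here $\rho_B$ has $n$ eigenvalues and condition number $e^{n-1}$. So prefactors of the kinds found in [8], linear in an eigenvalue count or logarithmic in the spectrum, are necessary.

## 5. Proof of Theorem 3

A Markov chain is recovered at every rotation $t$, whereas (1) hardly sees large $t$. We exploit this with a continuity estimate. For $t=0$, its proof is due to Gao and Yu [16, Lemma 3.1].

**Lemma 7.** *For all tripartite states $\rho,\tau$,*
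$$\|\xi_t(\rho)-\xi_t(\tau)\|_2\le3\,|1+2it|\,\|\rho-\tau\|_1^{1/2}.$$

*Proof.* With $z=\frac12+it$, the difference equals
$$(\rho_{BC}^z-\tau_{BC}^z)\rho_B^{-z}\rho_{AB}^z+\tau_{BC}^z\tau_B^{-z}(\tau_B^z-\rho_B^z)\rho_B^{-z}\rho_{AB}^z+\tau_{BC}^z\tau_B^{-z}(\rho_{AB}^z-\tau_{AB}^z).$$
We have $\operatorname{tr}_A[\rho_B^{-z}\rho_{AB}\rho_B^{-\bar z}]\le1$ and $\operatorname{tr}_C[\tau_B^{-\bar z}\tau_{BC}\tau_B^{-z}]\le1$. So the three terms have Hilbert–Schmidt norms at most $\|\rho_S^z-\tau_S^z\|_2$ for $S=BC,B,AB$ respectively, with that norm computed on $S$.

The function $x\mapsto x^{1+2it}$ is $|1+2it|$-Lipschitz on $[0,\infty)$. Expanding in the two eigenbases and applying the Powers–Størmer inequality gives
$$\|\rho_S^z-\tau_S^z\|_2\le|1+2it|\,\|\rho_S^{1/2}-\tau_S^{1/2}\|_2\le|1+2it|\,\|\rho-\tau\|_1^{1/2}.\qquad∎$$

Put $n=d-1$ and $\delta=\sqrt s/n$. Let $Y$ be the state proportional to $\operatorname{diag}(e^{-2\delta k})_{k=0}^n$. Since $2\delta n\le1$, we have $Y\ge\lambda:=1/(ed)$. Define unit vectors by
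$$u_k=2^{-n/2}\tbinom nk^{1/2},\qquad v_k=(-1)^ku_k .$$
Apply Lemma 5 with $a=\frac12\sqrt\lambda\,u$, $c=\frac12Y^{1/2}v$ and $\gamma=\frac14$. The binomial theorem gives
$$q(t)=\frac\lambda{16}\sin^{2n}(\delta t).$$
Since $\beta(t)\le2\pi e^{-2\pi|t|}$,
$$I\le\frac\lambda4\,\delta^{2n}\int\beta(t)t^{2n}dt\le\frac\lambda2\,\delta^{2n}\frac{(2n)!}{(2\pi)^{2n}}\le(n\delta)^{2n}=s^{d-1}.$$

Now let $\tau$ be a Markov chain and put $\eta=\|\rho-\tau\|_1$. By (1) and continuity in $t$, $\tau^{(t)}=\tau$ for all $t$. Let $\Pi$ project onto $A=C=1$. Then
$$\|\Pi\xi_t(\tau)\|_2^2=\operatorname{tr}\Pi\tau\le\eta,\qquad \|\Pi\xi_t(\rho)\|_2^2=q(t).$$
At $t_0=\pi/(2\delta)\ge\pi$, Lemma 7 yields
$$\sqrt\lambda/4\le(1+3|1+2it_0|)\sqrt\eta\le7t_0\sqrt\eta .$$
Therefore $\eta\ge s/(196e\pi^2dn^2)\ge s/(6000d^3)$. No step used the dimensions of the systems carrying $\tau$. ∎

## 6. Proof of Theorem 4

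Both parts use the same family of channels. Let $Y>0$ be a state on $\mathbb C^n$, and let $c\ne0$ satisfy $\langle c,Y^{-1}c\rangle<1$. On $\mathbb C^n\oplus\mathbb Ce_*$, with $\Pi$ the projection onto $\mathbb C^n$, define

$$\sigma=(Y-cc^*)\oplus\|c\|^2,\qquad N(X)=\Pi X\Pi+\langle e_*,Xe_*\rangle\frac{cc^*}{\|c\|^2}. \tag{8}$$

The output space is $\mathbb C^n$, and $N\sigma=Y$. Every pure state $\psi\psi^*$ with $\psi\in\mathbb C^n$ is fixed by $N$. Its loss is

$$\Delta=\langle\psi,(\log Y-\log(Y-cc^*))\psi\rangle. \tag{9}$$

### 6.1 The tensor axiom

The idea is that the fidelity bound forces a small coherent rotation on one copy. These rotations then add up on an entangled state of many copies.

Suppose a rule as in (a) exists. In (8) take $n=2$, $Y=\operatorname{diag}(\frac23,\frac13)$ and $c=\sqrt\epsilon\,(1,1)$, with $\epsilon\to0$. Write $cc^*=\epsilon Q$. Then
$$H_\epsilon:=\log Y-\log(Y-\epsilon Q)=\epsilon H+O(\epsilon^2),\qquad H=\begin{pmatrix}3/2&3\log2\\3\log2&3\end{pmatrix}.$$
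Let $T(X)=\Pi\,R(N,\sigma)(X)\,\Pi$. This is a completely positive, trace-nonincreasing map on a qubit. The assumed bound at $\rho=\sigma$ gives $T(Y)=Y-\epsilon Q$.

**One copy.** The assumed bound at $\rho=\psi\psi^*$ gives $\langle\psi,T(\psi\psi^*)\psi\rangle\ge1-\langle\psi,H_\epsilon\psi\rangle$. With $E=T^*(1)-1+H_\epsilon$, it follows that

$$0\le\operatorname{tr}[(1-\psi\psi^*)T(\psi\psi^*)]\le\langle\psi,E\psi\rangle. \tag{10}$$

Thus $E\ge0$. Since $\operatorname{tr}YH=\operatorname{tr}Q$, we also have $\operatorname{tr}YE=O(\epsilon^2)$. Hence $E=O(\epsilon^2)$.

By a unitary change of Kraus operators, write $T=\sum_{l\ge0}T_l(\cdot)T_l^*$ with $\operatorname{tr}T_0\ge0$ and $\operatorname{tr}T_l=0$ for $l\ge1$. The Haar average over $\psi$ of the middle term in (10) is $\frac13\sum_l\|T_l^\circ\|_2^2$, where $T_l^\circ$ is the traceless part of $T_l$. This sum is therefore $O(\epsilon^2)$. Together with $T^*(1)=1-\epsilon H+O(\epsilon^2)$, this gives
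$$\|T-T_0(\cdot)T_0^*\|_\diamond=O(\epsilon^2),\qquad T_0=1+O(\epsilon).$$

Along a subsequence, $T_0=1-\epsilon K+o(\epsilon)$ for some matrix $K$. The formulas for $T^*(1)$ and $T(Y)$ become
$$K+K^*=H,\qquad KY+YK^*=Q .$$
Their $(1,2)$ entries read $K_{12}+\overline{K_{21}}=3\log2$ and $K_{12}+2\overline{K_{21}}=3$. Therefore
$$\kappa:=K_{12}-K_{21}=9\log2-6>0 .$$

**Many copies.** The orthonormal vectors $\psi_\pm=(1,\pm i)/\sqrt2$ satisfy $\langle\psi_\pm,K\psi_\pm\rangle=\frac12(\operatorname{tr}K\pm i\kappa)$. Put
$$m=\lfloor\pi/(\kappa\epsilon)\rfloor,\qquad\Psi=(\psi_+^{\otimes m}+\psi_-^{\otimes m})/\sqrt2 .$$
The one-site marginals of $\Psi$ are maximally mixed. So the triple $(\Psi\Psi^*,\sigma^{\otimes m},N^{\otimes m})$ has loss
$$\Delta=\tfrac m2\operatorname{tr}H_\epsilon\longrightarrow\frac{9\pi}{4\kappa}<\infty .$$

By the tensor axiom, its recovery fidelity is $|\langle\Psi,T_0^{\otimes m}\Psi\rangle|^2+O(m\epsilon^2)$. The cross terms $\langle\psi_\pm,T_0\psi_\mp\rangle^m$ tend to zero, while
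$$\langle\psi_\pm,T_0\psi_\pm\rangle^m\longrightarrow e^{-\pi\operatorname{tr}K/(2\kappa)}\,e^{\mp i\pi/2}.$$
These two limits cancel. The fidelity tends to zero while $\Delta$ stays bounded, contradicting $\Delta\ge-\log F$. ∎

### 6.2 The composition axiom

Let $R$ be a rule as in (b). Write $N:\sigma\to\tau$ for a channel with $N\sigma=\tau$, both states faithful, and abbreviate $R(N,\sigma)$ to $R(N)$. Exact recovery of $\sigma$ gives $R(N):\tau\to\sigma$.

The Petz rule $P$ obeys both axioms and satisfies $P(P(N))=N$. Hence
$$\Theta(N):=P(R(N)):\sigma\to\tau$$
satisfies $\Theta(MN)=\Theta(M)\Theta(N)$. We show that $\Theta$ only conjugates by unitaries that commute with the states.

**Step 1: elementary maps.** If $\kappa$ is faithful and a channel $T$ satisfies $T(\rho\otimes\kappa)=\rho$ for all $\rho$, then $T=\operatorname{tr}_2$. Indeed, every state $\xi$ occurs in some convex decomposition of $\kappa$. By extremality, $T(\rho\otimes\xi)=\rho$ for pure $\rho$, and linearity finishes the argument.

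Call a channel *elementary* if it is unitary, appends a faithful ancilla, or is a partial trace $\sigma\otimes\kappa\to\sigma$. For the first two kinds, every input has $\Delta=0$. For the third, every input $\rho\otimes\kappa$ does. Exactness and the preceding observation force $R=P$ on all three kinds. So $\Theta$ fixes the elementary maps.

**Step 2: tensor products.** Let $T=R(\mathrm{id}\otimes N)$, with reference state $\kappa\otimes\sigma$. Exactness gives $T(\rho\otimes\tau)=\rho\otimes\sigma$ for all $\rho$. By Step 1, $\operatorname{tr}_2T=\operatorname{tr}_2$, that is, $T^*(X\otimes1)=X\otimes1$. These operators lie in the multiplicative domain of $T^*$, so $T=\mathrm{id}\otimes T'$.

Apply $R$ to the identity $(\mathrm{id}\otimes N)\circ(\kappa\otimes\cdot)=(\kappa\otimes\cdot)\circ N$. This gives $T'=R(N)$. Using swaps and composition, we obtain
$$\Theta(N\otimes M)=\Theta(N)\otimes\Theta(M).$$

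**Step 3: convex combinations.** For $N_0,N_1:\sigma\to\tau$ and $0<\lambda<1$, the channel $\lambda N_0+(1-\lambda)N_1$ can be implemented as follows.

1. Append a copy of $\sigma$ and a control qubit in the state $\operatorname{diag}(\lambda,1-\lambda)$.
2. Apply a controlled swap, then $N_0\otimes N_1\otimes\mathrm{id}$, then another controlled swap.
3. Discard the two ancillas.

Each controlled swap preserves the reference state at its stage. So every operation except $N_0\otimes N_1\otimes\mathrm{id}$ is elementary. By Steps 1 and 2, $\Theta$ is affine.

**Step 4: linearization.** Let $V_\sigma$ be the real space of traceless Hermitian matrices on the space of $\sigma$. A channel $\sigma\to\tau$ is determined by its restriction $V_\sigma\to V_\tau$. The zero restriction corresponds to $X\mapsto\tau\operatorname{tr}X$. This channel is a composition of elementary maps, so $\Theta$ fixes it. Its Choi matrix is positive definite, so all sufficiently small linear maps $V_\sigma\to V_\tau$ are restrictions of channels $\sigma\to\tau$.

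Thus $\Theta$ extends linearly to all linear maps between the spaces $V_\sigma$, and the extension still respects composition.

Let $o$ be the maximally mixed qubit and $Z=\operatorname{diag}(1,-1)$. For $x\in V_\sigma$, define $T_x:V_o\to V_\sigma$ by $T_xy=\frac12\operatorname{tr}(Zy)\,x$, and put $S_\sigma x=\Theta(T_x)Z$. Extend $S_\sigma$ complex-linearly to all matrices by setting $S_\sigma\sigma=\sigma$. It preserves adjoints. Since $NT_x=T_{Nx}$,

$$\Theta(N)S_\sigma=S_\tau N. \tag{11}$$

In particular, the maps $S$ intertwine all elementary maps. Also $S_oZ=Z$, because $T_Z$ is dephasing, an average of two unitary channels.

**Step 5: matrix units.** Let $E_{ij}$ be the matrix units of an eigenbasis of $\sigma$, with eigenvalues $p_i$. Since $S_\sigma$ commutes with conjugation by diagonal unitaries, $S_\sigma E_{ij}=s_{ij}E_{ij}$ for $i\ne j$. Define $E'_{kl}$, $q_k$ and $s'_{kl}$ in the same way for any faithful state $\tau$.

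Intertwining with the maps that append ancillas shows that $S_{\sigma\otimes\tau}$ has eigenvalue $s_{ij}$ on $E_{ij}\otimes E'_{kk}$ and eigenvalue $s'_{kl}$ on $E_{ii}\otimes E'_{kl}$. If $p_i/p_j=q_k/q_l$, the transposition of the basis vectors $|jk\rangle$ and $|il\rangle$ preserves $\sigma\otimes\tau$ and exchanges these two matrix units. So $s_{ij}=s'_{kl}$.

Hence $s_{ij}=\chi(p_i/p_j)$ for a single function $\chi:(0,\infty)\to\mathbb C$. We have $\chi(1)=1$, since $Z$ is off-diagonal in the Hadamard basis and $S_oZ=Z$.

The matrix $E_{ii}\otimes E_{jj}-E_{jj}\otimes E_{ii}$ lies in one eigenspace of $\sigma\otimes\sigma$. It is off-diagonal with respect to the vectors $(|ij\rangle\pm|ji\rangle)/\sqrt2$, so $S_{\sigma\otimes\sigma}$ fixes it. Taking a partial trace shows that $S_\sigma$ fixes $E_{ii}-E_{jj}$. As $S_\sigma$ also fixes $\sigma$,
$$S_\sigma E_{ij}=\chi(p_i/p_j)E_{ij}\qquad\text{for all }i,j .$$

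**Step 6: $\chi$ is a character.** For small $x\in V_\sigma$, let $N:o\to\sigma$ be the channel with restriction $T_x$. Apply (11) for $N\otimes\mathrm{id}$ to $Z\otimes E'_{kl}$. By Step 2,
$$S_{\sigma\otimes\tau}(x\otimes E'_{kl})=\chi(q_k/q_l)\,S_\sigma x\otimes E'_{kl}.$$
By linearity this also holds for $x=E_{ij}$ with $i\ne j$. Thus $\chi(rr')=\chi(r)\chi(r')$. Preservation of adjoints gives $\chi(1/r)=\overline{\chi(r)}$, so $|\chi|=1$.

Therefore $S_\sigma$ is conjugation by the unitary $\chi(\sigma)$. No continuity of $\chi$ is needed. From (11) and $R(N)=P(\Theta(N))$,

$$R(N)=S_\sigma\,P(N)\,S_\tau^{-1}. \tag{12}$$

**Step 7: the rule fails.** In (8) take $Y=Y_n$ and $c=\sqrt\gamma\,Y_n^{1/2}v_n$, with $0<\gamma<1$. Let $\rho=\psi\psi^*$, where $\psi=\chi(Y_n)v_n$. By (12), the recovered state gives $e_*$ probability $|\langle c,Y_n^{-1/2}v_n\rangle|^2=\gamma$. Hence $F\le1-\gamma$.

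By (9), the Sherman–Morrison formula, (3) and (4),
$$\Delta=\int_0^\infty\frac{|\langle c,(Y_n+u)^{-1}\psi\rangle|^2}{1-\langle c,(Y_n+u)^{-1}c\rangle}\,du\le\frac{11\gamma}{(1-\gamma)n}.$$
For $\varepsilon<1$, take $\gamma=1-\varepsilon$ and $n\ge11/\varepsilon^2$. ∎

## 7. What is not settled here

- Theorem 2 is sharp in $d_A$ and in $d_C$ separately, but the other two systems in its examples can be much larger. It does not determine the best dependence on the total dimension.
- Theorem 3 limits the possible exponent but gives no matching upper bound on the distance.
- Theorem 4(a) uses the constant in $\Delta\ge-\log F$. It does not exclude a rule that obeys only the tensor axiom and satisfies a weaker inequality.
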